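\documentclass[12pt, oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gen}{\mathsf{g}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}

\title[$L^\infty$ bounds above the critical energy]{Polynomially improved $L^\infty$ bounds for magnetic eigenfunctions above the critical energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Above the critical energy, the flow of a constant magnetic field on a closed hyperbolic surface is Anosov. We improve H\"ormander's bound $k^{1/2}$ by a power for almost all eigenfunctions in this regime. On every such surface, for almost every connection with the given field and for $k$ in a set of density one, almost all eigenspaces satisfy $\|u\|_{L^\infty} \leq k^{1/3}\log k\, \|u\|_{L^2}$. No arithmetic structure is used. The main tool is a sixth moment estimate for $L^\infty$ norms in which the strength of the field plays the role of time.
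\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}

Fix a closed, connected, oriented hyperbolic surface $\Sigma$ of genus $\gen \geq 2$. For $b \in (2\gen-2)^{-1}\Z$, let $\mc{J}_b$ be the set of isomorphism classes of Hermitian line bundles over $\Sigma$ with a unitary connection of curvature $-ib\vol$. We call $b$ the \emph{field}. Two elements of $\mc{J}_b$ differ by a flat bundle, so $\mc{J}_b$ is a torus of dimension $2\gen$. It carries a translation invariant probability measure.

Given $B>0$ and $L \in \mc{J}_B$, we study the \emph{magnetic Laplacians}
\[
\Delta_k := \tfrac12 \nabla^*\nabla : C^\infty(\Sigma,L^{\otimes k}) \to C^\infty(\Sigma,L^{\otimes k}), \qquad k \to +\infty.
\]
The classical limit of $k^{-2}\Delta_k$ is the magnetic flow, which depends only on $\Sigma$ and $B$. It is periodic below the \emph{critical energy} $E_c := B^2/2$, conjugate to the horocycle flow at $E_c$, and Anosov above $E_c$, see \cite{ChL25}.

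A normalized eigenfunction with eigenvalue $k^2(E+o(1))$ obeys H\"ormander's bound $\|u\|_{L^\infty} \leq Ck^{1/2}$ \cite{Hor68}. Chabert and Lefeuvre \cite{CL26} showed that this bound is attained for $E<E_c$, and that it improves by a small power of $k$ in polynomially shrinking windows around $E_c$. For $E>E_c$, they point out that the usual methods should give a gain of $(\log k)^{1/2}$, see also \cite{Lef26}. This paper concerns that last regime.

\subsection{Supercritical energy regime: improved $L^\infty$ bounds}

\subsubsection{Statement}

For $E>E_c$, let $\Sp_k(E)$ be the list of eigenvalues of $\Delta_k$ in $(k^2E_c+\tfrac18,\,k^2E]$, repeated according to multiplicity. By the Weyl law, it has $(2\gen-2)(E-E_c)k^2+o(k^2)$ elements. For a finite-dimensional space $W$ of smooth sections, set
\[
S(W) := \max\{\|u\|_{L^\infty} : u \in W,\ \|u\|_{L^2} \leq 1\}, \qquad S_k(\mu) := S(\ker(\Delta_k-\mu)).
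\]

\begin{theorem}[Polynomial improvement in the Anosov regime]
\label{theorem:main}
Let $\Sigma$ and $B>0$ be as above. For almost every $L \in \mc{J}_B$ and every $E>E_c$:
\begin{enumerate}[label=\emph{(\roman*)}]
\item There is a set $\mc{K}$ of positive integers, of density one, such that for all $k \in \mc{K}$ and $t>0$,
\[
\#\{\mu \in \Sp_k(E) : S_k(\mu) > t\,k^{1/3}\} \leq t^{-6}\,k^2(\log k)^2.
\]
In particular, for $k \in \mc{K}$ and all but a proportion $\mc{O}((\log k)^{-4})$ of the $\mu \in \Sp_k(E)$, every solution of $\Delta_k u = \mu u$ satisfies
\begin{equation}
\label{equation:main}
\|u\|_{L^\infty} \leq k^{1/3}\log k\,\|u\|_{L^2}.
\end{equation}
\item Let $0<\delta<1/7$. For all but $\mc{O}(N^{7\delta}(\log N)^2)$ integers $k \leq N$, the bound $S_k(\mu) \leq k^{1/2-\delta}$ holds for all but $k^{2-\delta}$ of the $\mu \in \Sp_k(E)$.
\end{enumerate}
\end{theorem}

For the Laplacian of a negatively curved surface, the general bound at frequency $\lambda$ is B\'erard's $(\lambda/\log\lambda)^{1/2}$ \cite{Ber77,Bon17}. The logarithm reflects the Ehrenfest time, and discarding a density zero set of eigenfunctions does not help that method. Iwaniec and Sarnak \cite{IS95} proved the bound $\lambda^{5/12+\eps}$ for Hecke eigenfunctions on arithmetic surfaces and conjectured $\lambda^\eps$; see \cite{BHMM22} for arithmetic results on large $K$-types. Outside the arithmetic setting, Ingremeau and Vogel \cite{IV24} obtained a power saving after a random, frequency-dependent pseudodifferential perturbation of the Laplacian. Kim and Tao \cite{KT26} obtained polynomial bounds on random covers of large degree. For a fixed Maass form raised to weight $k$, Reznikov \cite{Rez08} proved the pointwise bound $k^{1/3+\eps}$; these sections lie at the critical energy.

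We know of no earlier power saving, even for a density one family of eigenfunctions, for a differential operator with Anosov dynamics on a fixed non-arithmetic surface. Theorem \ref{theorem:main} has exceptional sets, as does the quantum ergodicity theorem proved for this regime in \cite{ChL25}. We do not know how to remove them, and we obtain nothing new for the Laplacian on functions ($k=0$).

\subsubsection{The canonical bundle}

The generic choice of $L$ serves only to bound multiplicities. There is also a statement with no genericity assumption. Let $\kappa \in \mc{J}_1$ be the canonical bundle with its Levi-Civita connection.

For $F \in \mc{J}_b$, we call an eigenvalue of $\nabla^*\nabla$ on $F$ \emph{supercritical} if it equals $b^2+\tfrac14+r^2$ with $r>0$, and we call $r$ its \emph{parameter}. After normalization, the Maass operators define unitary maps
\[
u \longmapsto u_n, \qquad n \in \Z,
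\]
from each supercritical eigenspace on $F$ onto the eigenspace with the same parameter on $F \otimes \kappa^{\otimes n}$, see \S\ref{ssection:ladder}. We extend them linearly and write $W_n$ for the image of a space $W$.

\begin{theorem}[Powers of the canonical bundle]
\label{theorem:canonical}
Let $L=\kappa$, on any closed hyperbolic surface.
\begin{enumerate}[label=\emph{(\roman*)}]
\item Let $(\phi^j)_j$ be any orthonormal eigenbasis for the supercritical spectrum of the Laplacian on functions, so that $(\phi^j_k)_j$ is such a basis for $\Delta_k$. Then both conclusions of Theorem \ref{theorem:main} hold with $\|\phi^j_k\|_{L^\infty}$ in place of $S_k(\mu)$.
\item Let $E_c<E_1<E_2$, and let $\Pi_{k,E,\eta}$ be the spectral projector of $\Delta_k$ on $[k^2E-\eta k,\,k^2E+\eta k]$. For all $\eps>0$, $0<\eta\leq1$ and large $N$,
\[
\frac1N \sum_{N \leq k \leq 2N} \int_{E_1}^{E_2} \|\Pi_{k,E,\eta}\|_{L^2 \to L^\infty}^6 \dd E \leq C\,\eta\,N^{3+\eps},
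\]
where $C$ depends only on $\Sigma,E_1,E_2,\eps$.
\end{enumerate}
\end{theorem}

Take $\eta=N^{-\ell}$ with $0<\ell<1$. The windows then contain about $k^{1-\ell}$ eigenvalues on average, and most of the projectors have norm at most $k^{1/2-\ell/6+\eps}$.

\subsection{Averaging over the magnetic field}

Both theorems come from the next estimate. For $r \geq 0$, let $\mc{E}_r(F)$ be the span of the eigensections of $F$ with parameter in $(r,r+1]$.

\begin{theorem}[Sixth moment]
\label{theorem:moment}
Let $0 \leq b<1$, $F \in \mc{J}_b$, $r \geq 0$ and $N \geq r+1$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item For every $u \in \mc{E}_r(F)$,
\[
\sum_{|n| \leq N} \|u_n\|_{L^\infty}^6 \leq C N^3 \|u\|_{L^2}^6.
\]
\item For every subspace $W \subset \mc{E}_r(F)$ and every $\eps>0$,
\[
\sum_{|n| \leq N} S(W_n)^6 \leq C_\eps N^{3+\eps} \dim W.
\]
\end{enumerate}
The constants depend only on $\Sigma$ and $\eps$.
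\end{theorem}

Item (i) says that the whole sum obeys the bound which H\"ormander's estimate gives for one term. In this it resembles Heath-Brown's twelfth moment of the zeta function \cite{HB78}.

Item (ii) shows that multiplicity is the only obstruction to a power saving at a typical field strength. If $W$ is an eigenspace with large parameter $r$, then for all but $o(r)$ integers $|n| \leq r$,
\[
\vol(\Sigma)^{-1/2}(\dim W)^{1/2} \leq S(W_n) \leq r^{1/3+\eps}(\dim W)^{1/6}.
\]
The lower bound follows by integrating the kernel of the projector on the diagonal. Thus a power saving in the bound $\dim W \leq Cr$ is equivalent to a power saving in $S(W_n) \leq Cr^{1/2}$ for most $n$.

The proof uses no long-time propagation. All the values $u_n(x)$ are obtained by testing \emph{one} distribution on the circle against explicit Lagrangian states. Two such states with different $n$ live on curves which may be tangent but never osculate, wherever their base points are. They are therefore almost orthogonal, and one distribution cannot correlate with many of them. Item (i) then follows from the $TT^*$ argument for Strichartz estimates. For item (ii), we prove a Schatten class version of Wolff's circular maximal inequality.

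We do not expect the exponent $1/3$ to be optimal. However, lowering it for all $u$ would give a power saving for multiplicities on every hyperbolic surface, which is an open problem:

\begin{proposition}
\label{proposition:lower}
Let $0 \leq b<1$, and let $W$ be an eigenspace on $F \in \mc{J}_b$ with parameter $r \geq 1$. There is $u \in W$ with $\|u\|_{L^2}=1$ such that, with $c=c(\Sigma)>0$,
\[
\frac1r \sum_{|n| \leq r} \|u_n\|_{L^\infty} \geq c\,\Big(\frac{\dim W}{r}\Big)^{1/2} r^{1/3}.
\]
\end{proposition}

\subsection{$L^p$ norms}

Sogge's estimates hold for $\Delta_k$ at positive energy \cite{KTZ07}. For $p \geq 6$, they read $\|u\|_{L^p} \leq Ck^{1/2-2/p}\|u\|_{L^2}$. By interpolation with the case $p=6$, the eigenfunctions in \eqref{equation:main} satisfy
\[
\|u\|_{L^p} \leq C k^{1/3-1/p}\log k\,\|u\|_{L^2}.
\]
This is a power saving for every $p>6$.

\subsection{Organization of the paper}

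In \S\ref{section:preliminaries}, we attach a distribution on the circle to each sequence $(u_n)_{n \in \Z}$ and estimate it. We also bound multiplicities for almost every connection. In \S\ref{section:gram}, which is independent of the rest, we estimate Gram matrices of Lagrangian states. The results above are proved in \S\ref{section:proof}.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Raising and lowering operators}
\label{ssection:ladder}

This material is classical, see \cite{Fay77}. Given $x \in \Sigma$, choose a covering $\D \to \Sigma$ by the Poincar\'e disk which sends $0$ to $x$, and put $\rho := 1-|z|^2$. The lift of $F \in \mc{J}_b$ has a unitary trivialization in which
\begin{equation}
\label{equation:gauge}
\nabla = d + b\,\rho^{-1}(z \dd\bar z - \bar z \dd z).
\end{equation}
For $\kappa$, we use the frame $\sqrt2\,\rho^{-1}\dd z$, which gives \eqref{equation:gauge} with $b=1$. We call these \emph{coordinates centered at $x$}.

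Let $R_+ := \sqrt2\,\nabla^{1,0}$, which maps sections of $F$ to sections of $F \otimes \kappa$, and let $R_- := -R_+^*$. On a bundle of field $b$, we have
\[
R_+ = \rho\,\partial_z - b\bar z, \qquad R_- = \rho\,\partial_{\bar z} + bz,
\]
and a direct computation gives
\begin{equation}
\label{equation:bochner}
-R_-R_+ = \nabla^*\nabla + b, \qquad -R_+R_- = \nabla^*\nabla - b.
\end{equation}
Write $s=\tfrac12+ir$ with $r>0$. On the eigenspace with parameter $r$, the two operators in \eqref{equation:bochner} equal $|s+b|^2$ and $|s-b|^2$, which are nonzero. Hence $(s+b)^{-1}R_+$ maps this eigenspace unitarily onto the eigenspace with parameter $r$ on $F \otimes \kappa$. An eigensection $u$ of $F$ therefore extends to a unique sequence $(u_n)_{n \in \Z}$ with $u_0=u$ and
\begin{equation}
\label{equation:ladder}
R_+u_n = (s+b+n)\,u_{n+1}, \qquad R_-u_n = (s-b-n)\,u_{n-1}.
\end{equation}
This defines the maps $u \mapsto u_n$. They are isometric on $\mc{E}_r(F)$.

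\subsection{Boundary values}

Let $0 \leq b<1$ and $F \in \mc{J}_b$, and fix coordinates centered at some point. We write $\zeta=e^{i\theta} \in \Ss^1$, use the measure $\mathrm{d}\theta/2\pi$, and expand functions as $f=\sum_m f_m\zeta^{-m}$. For $u \in \mc{E}_r(F)$, define
\[
T_u(f) := \sum_{m \in \Z} f_m\,u_m(0), \qquad f \in C^\infty(\Ss^1).
\]
By interior elliptic estimates, $u_m(z)$ grows at most polynomially in $m$ for each $z$. So $T_u$ is a distribution.

Let $P_z(\theta) := \rho\,|1-\bar z\zeta|^{-2}$ be the Poisson kernel. For $t \geq 0$, set
\[
\big(\pi_t(z)f\big)(\zeta) := P_z^{1/2+it}\,e^{2ib\arg(1-\bar z\zeta)}\,f\Big(\frac{\zeta-z}{1-\bar z\zeta}\Big),
\]
where $\arg$ takes values in $(-\pi/2,\pi/2)$, and
\[
\Psi^t_{n,z} := \pi_t(z)\zeta^{-n} = \zeta^{-n}\,P_z^{1/2+it}\,e^{2i(b+n)\arg(1-\bar z\zeta)}.
\]
Primes denote derivatives in $\theta$. Since $2\,\partial_\theta\arg(1-\bar z\zeta)=1-P_z$, we have
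\begin{equation}
\label{equation:phase}
\Psi^t_{n,z} = P_z^{1/2}e^{i\varphi}, \qquad \varphi' = b + t\,P_z'/P_z - (b+n)P_z.
\end{equation}
The next lemma is a form of Helgason's Poisson representation \cite{Hel84}. What matters for us is that the distribution does not depend on $n$.

\begin{lemma}
\label{lemma:poisson}
If $u$ is an eigensection with parameter $t$, then $u_n(z)=T_u(\Psi^t_{n,z})$ for all $n \in \Z$ and $z \in \D$.
\end{lemma}

\begin{proof}
With $s=\tfrac12+it$, we have
\[
\Psi^t_{n,z} = \zeta^{-n}\rho^s\,(1-z\bar\zeta)^{-s-b-n}\,(1-\bar z\zeta)^{-s+b+n}.
\]
Differentiating in $z$ and $\bar z$, and using $\rho\bar\zeta-\bar z(1-z\bar\zeta)=\bar\zeta(1-\bar z\zeta)$ and its conjugate, we find that these functions satisfy \eqref{equation:ladder}. Hence so do $w_n(z) := u_n(z)-T_u(\Psi^t_{n,z})$. All the $w_n$ vanish at $0$, and \eqref{equation:ladder} expresses the first derivatives of $w_n$ in terms of $w_{n-1},w_n,w_{n+1}$. By induction, they all vanish to infinite order at $0$. Each $w_n$ is an eigenfunction of the elliptic operator $R_-R_+$, which has analytic coefficients. So $w_n$ is analytic, and $w_n=0$.
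\end{proof}

Let $Y$ be the operator on $\mc{E}_r(F)$ which multiplies eigensections with parameter $t$ by $t-r$. It has norm at most $1$. Expanding $\pi_t(z)=P_z^{i(t-r)}\pi_r(z)$ in powers of $t-r$, we deduce from Lemma \ref{lemma:poisson} that for $u \in \mc{E}_r(F)$ and $f \in C^\infty(\Ss^1)$,
\begin{equation}
\label{equation:taylor}
\sum_{n \in \Z} f_n\,u_n(z) = \sum_{q \geq 0} \frac{i^q}{q!}\,T_{Y^qu}\big((\log P_z)^q\,\pi_r(z)f\big).
\end{equation}

Let $H_N$ be the space $H^1(\Ss^1)$ with the norm $\|f\|_N^2 := \|f\|_{L^2}^2+N^{-2}\|f'\|_{L^2}^2$. The following estimate adapts an argument of Bernstein and Reznikov \cite{BR02} to spectral windows.

\begin{lemma}
\label{lemma:mass}
There is $C=C(\Sigma)$ such that for $N \geq r+1$, $u \in \mc{E}_r(F)$ and $f \in C^\infty(\Ss^1)$,
\[
|T_u(f)| \leq C N^{1/2}\|u\|_{L^2}\|f\|_N.
\]
\end{lemma}

\begin{proof}
Let $A \in [0,+\infty]$ be the supremum of $|T_u(f)|$ over $\|u\|_{L^2}=\|f\|_N=1$. Let $|z| \leq 1/2$ and $t \leq N$. The operator $\pi_t(z)$ is a composition with a diffeomorphism, followed by multiplication by a function of modulus $\asymp 1$ whose derivative is $\mc{O}(N)$. So $\pi_t(z)$ and its inverse are bounded on $H_N$ by an absolute constant. Multiplication by $\log P_z$ has norm $\mc{O}(|z|)$ on $H_N$.

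Take $\|u\|_{L^2}=1$. We isolate the term $q=0$ in \eqref{equation:taylor} and apply Cauchy--Schwarz to the left-hand side. This gives
\[
\|T_u\|_{H_N^*} \leq C_0V(z) + C_0|z|A, \qquad V(z)^2 := \sum_{n \in \Z} \frac{|u_n(z)|^2}{1+n^2/N^2},
\]
with $C_0 \geq 1$ absolute. Choose $\eps_1 \leq 1/(2C_0)$ such that $\{|z| \leq \eps_1\}$ embeds in $\Sigma$. Each $u_n$ is normalized, so the integral of $V^2$ over this disk is $\mc{O}(N)$. Thus $V(z) \leq CN^{1/2}$ at some point of the disk, and $A \leq CN^{1/2}+A/2$.

It remains to see that $A$ is finite. For a single eigensection with parameter $t$, the same argument with $\pi_t$ in place of $\pi_r$ has no terms $q \geq 1$, and shows that $T_u$ is bounded on $H_N$. As $\mc{E}_r(F)$ is finite-dimensional, $A<+\infty$.
\end{proof}

Taking $f=\zeta^{-n}$, we recover H\"ormander's bound, and hence a bound on the dimension:
\begin{equation}
\label{equation:hormander}
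S(\mc{E}_r(F)_n) \leq C(1+r+|n|)^{1/2}, \qquad \dim\mc{E}_r(F) \leq C(1+r).
\end{equation}

\subsection{Multiplicities for almost every connection}

We need one auxiliary fact about multiplicities. Its proof combines the complex quasimomenta of Thomas \cite{Tho73} with an oscillating gauge factor of the kind used in two-dimensional inverse problems \cite{Buk08,GT11}.

\begin{lemma}
\label{lemma:multiplicity}
For every $b$ and almost every $F \in \mc{J}_b$, all supercritical eigenvalues on $F$ have multiplicity at most $2\gen$.
\end{lemma}

\begin{proof}
By \S\ref{ssection:ladder}, we may tensor by a power of $\kappa$ and assume that $-1<b \leq 0$. Let $\mc{H}$ be the space of real harmonic $1$-forms, and let $\Lambda \subset \mc{H}$ be the lattice of those with periods in $2\pi\Z$. For $\lambda \in \Lambda$, choose $e_\lambda : \Sigma \to \Ss^1$ with $\mathrm{d}e_\lambda=i\lambda e_\lambda$. Fix $(F_0,\nabla) \in \mc{J}_b$. The connections $\nabla+i\alpha$, $\alpha \in \mc{H}/\Lambda$, parametrize $\mc{J}_b$.

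For $\alpha \in \mc{H}_\C := \mc{H} \otimes \C$, put $R_+^\alpha := R_++i\rho\,\alpha(\partial_z)$ and $R_-^\alpha := R_-+i\rho\,\alpha(\partial_{\bar z})$. These operators are globally defined, and they depend only on $\alpha^{1,0}$ and $\alpha^{0,1}$ respectively. For $\sigma \in \C$, consider the elliptic system
\begin{equation}
\label{equation:dirac}
R_+^\alpha u = \sigma v, \qquad R_-^\alpha v = -\sigma u,
\end{equation}
where $u$ and $v$ are sections of $F_0$ and $F_0 \otimes \kappa$. For real $\alpha$ and $\sigma=|\tfrac12+ir+b|$, its solution space is isomorphic to the eigenspace with parameter $r$.

Let $Z$ be the set of $(\alpha,\sigma)$ for which the solution space has dimension greater than $2\gen$. The system is a holomorphic Fredholm family. Its kernel is thus locally that of a holomorphic matrix, and $Z$ is a closed analytic subset of $\mc{H}_\C \times \C$. Multiplication by $e_\lambda$ shows that $Z$ is $\Lambda$-periodic.

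We claim that $\Im\alpha$ is bounded on each slice $Z_\sigma$. If so, $Z_\sigma/\Lambda$ is a compact analytic subset of $\mc{H}_\C/\Lambda \simeq (\C^*)^{2\gen}$, hence a finite set. Then $Z$ has complex dimension at most $1$, and Hausdorff dimension at most $2$. As $2<2\gen$, the real $\alpha$ which occur in $Z$ form a null set, which proves the lemma.

To prove the claim, suppose that $\alpha_j \in Z_\sigma$ and $|\Im\alpha_j| \to \infty$. Let $a_j,a_j' \in \mc{H}$ be the real forms with $a_j^{1,0}=\alpha_j^{1,0}$ and $(a_j')^{0,1}=\alpha_j^{0,1}$. The real-linear map $\alpha \mapsto a-a'$ has kernel $\mc{H}$, so $|a_j-a_j'| \to \infty$. Write $a_j=\lambda_j+c_j$ and $a_j'=\lambda_j'+c_j'$, with $\lambda_j,\lambda_j' \in \Lambda$ and $c_j,c_j'$ bounded. After extraction,
\[
c_j \to c, \qquad c_j' \to c', \qquad (\lambda_j-\lambda_j')/|\lambda_j-\lambda_j'| \to \omega \neq 0.
\]
The harmonic form $\omega$ has finitely many zeros. An integration by parts away from them shows that the unimodular functions $\chi_j := e_{\lambda_j}\overline{e_{\lambda_j'}}$ tend to $0$ weakly-$*$ in $L^\infty$.

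The unitary change $(u,v) \mapsto (e_{\lambda_j}u,\,e_{\lambda_j'}v)$ turns \eqref{equation:dirac} into
\[
R_+^{c_j}u = \sigma\chi_jv, \qquad R_-^{c_j'}v = -\sigma\overline{\chi_j}\,u.
\]
Take $2\gen+1$ orthonormal solutions of this system for each $j$. By ellipticity they are bounded in $H^1$, so after extraction they converge in $L^2$ to an orthonormal family. The right-hand sides tend weakly to $0$. The limits thus lie in $\ker R_+^c \oplus \ker R_-^{c'}$.

Up to complex conjugation, these two kernels are spaces of holomorphic sections of line bundles of degrees $-b(2\gen-2)$ and $(b+1)(2\gen-2)$. A line bundle of degree $d \geq 0$ has at most $d+1$ independent holomorphic sections. So the direct sum has dimension at most $2\gen$, a contradiction.
\end{proof}

\section{Almost orthogonality of Lagrangian states}
\label{section:gram}

Let $\mc{Q} \subset \R^3$ be bounded, and let $(f_p)_{p \in \mc{Q}}$ be a bounded family in $C^\infty(\Ss^1,\R)$. We assume that the family is \emph{cinematic}: for all $p,p' \in \mc{Q}$, the difference $f=f_p-f_{p'}$ satisfies
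\begin{equation}
\label{equation:cinematic}
\inf_{\Ss^1}\big(|f|+|f'|+|f''|\big) \geq c_0|p-p'|, \qquad \|f\|_{C^j} \leq C_j|p-p'| \quad (j \geq 0).
\end{equation}
Let $N \geq 2$, let $\mc{S} \subset \Z$, and let $(p_n)_{n \in \mc{S}}$ be points of $\mc{Q}$ such that
\begin{equation}
\label{equation:separation}
d_{nm} := N|p_n-p_m| \geq |n-m|.
\end{equation}
In particular, $|\mc{S}| \leq CN$. Consider smooth functions on $\Ss^1$ of the form
\[
h_n = a_ne^{i\varphi_n}, \qquad \varphi_n' = \Phi_n := Nf_{p_n}, \qquad \|a_n\|_{C^j} \leq C_j \quad (j \geq 0),
\]
and their Gram matrix $G_{nm} := \int h_n\overline{h_m}$. In this section, constants may depend on the above bounds, but not on $N$, $\mc{S}$ or the points $p_n$. We write $\|\cdot\|_{\mathfrak{S}^q}$ for the $\ell^q$ norm of the singular values.

\begin{proposition}
\label{proposition:gram}
Under these assumptions:
\begin{enumerate}[label=\emph{(\roman*)}]
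\item $|G_{nm}| \leq C(1+|n-m|)^{-1/3}$;
\item $\|G\|_{\mathfrak{S}^{3/2}} \leq C_\eps N^\eps|\mc{S}|^{2/3}$ for every $\eps>0$.
\end{enumerate}
\end{proposition}

Up to the factor $N^\eps$, item (ii) is the bound satisfied by the identity matrix. The use of Schatten norms to treat orthonormal families is inspired by \cite{FLLS14}.

The geometric input is Wolff's circular maximal inequality \cite{Wol97}, in the version of Pramanik, Yang and Zahl \cite[Theorem 1.7 and the first remark after it]{PYZ22}. We use the following special case. Let $h>0$, and let $\mc{F}$ be a finite subset of a cinematic family which has at most $C_0t/h$ elements in each $C^2$-ball of radius $t \geq h$. Then
\begin{equation}
\label{equation:wolff}
\iint_{\Ss^1 \times \R} \Big(\sum_{f \in \mc{F}} \mathbf{1}_{|y-f(\theta)| \leq h}\Big)^{3/2} \dd\theta\dd y \leq C_\eps\,h\,(1+h^{-\eps})\,|\mc{F}|,
\end{equation}
where $C_\eps$ depends only on $\eps$, $C_0$ and the constants of the family. (For $h$ bounded below, $|\mc{F}|$ is bounded and the estimate is trivial.)

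\begin{lemma}
\label{lemma:wolff}
For $\delta \geq 1$,
\[
\iint_{\Ss^1 \times \R} \Big(\sum_{n \in \mc{S}} \mathbf{1}_{|y-\Phi_n(\theta)| \leq \delta}\Big)^{3/2} \dd\theta\dd y \leq C_\eps N^\eps\delta^{3/2}|\mc{S}|.
\]
\end{lemma}

\begin{proof}
Split $\mc{S}$ into residue classes $\mc{S}_i$ modulo $\lceil\delta\rceil$. By \eqref{equation:cinematic} and \eqref{equation:separation}, the estimate \eqref{equation:wolff} applies to each class with $h=\delta/N$. After rescaling $y$, the integral for $\mc{S}_i$ is at most $C_\eps N^\eps\delta|\mc{S}_i|$. Summing the classes costs a factor $\lceil\delta\rceil^{1/2}$, by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:gram}]
For given $n \neq m$, write $g := \Phi_n-\Phi_m$. This is the derivative of the phase of $h_n\overline{h_m}$.

By \eqref{equation:cinematic}, there is a fixed partition of unity on $\Ss^1$ such that, on the support of each piece, one of $|g|,|g'|,|g''|$ stays above $c\,d_{nm}$. We integrate by parts in the first case, and use van der Corput's lemma \cite[Chapter VIII, \S1]{Ste93} in the other two. This gives $|G_{nm}| \leq Cd_{nm}^{-1/3}$, and (i) follows. We prove (ii) in four steps.

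\medskip

\emph{Step 1. Decomposition by distance and angle.} Let $\chi \in C^\infty(\R,[0,1])$ be even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\widetilde\chi(t) := \chi(t)-\chi(2t)$. Then $G$ is the sum of its diagonal and of the matrices $(\widetilde\chi(d_{nm}/D)G_{nm})$, for dyadic $1 \leq D \leq CN$. By \eqref{equation:separation}, the diagonal and the terms with $D \leq N^{3\eps}$ have operator norm $\mc{O}(N^{3\eps})$. Their $\mathfrak{S}^{3/2}$ norm is therefore $\mc{O}(N^{3\eps}|\mc{S}|^{2/3})$.

Fix $D>N^{3\eps}$. For the pairs involved, all derivatives of $g$ are $\mc{O}(D)$. Set $\sigma_0 := N^\eps D^{2/3} \leq D$ and insert in the integral the partition
\[
1 = \sum_{\sigma=2^j\sigma_0,\ j \geq 0} \chi_\sigma(g'/\sigma), \qquad \chi_{\sigma_0} := \chi, \quad \chi_\sigma := \widetilde\chi \ \text{ for } \sigma>\sigma_0.
\]
Only the values $\sigma \leq CD$ contribute. Fix one of them, and put
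\[
\ell := \sigma/D, \qquad \delta := \sigma^2/D.
\]
Then $\ell \leq C$, $\delta \geq 1$ and $\delta\ell \geq N^{3\eps}$.

On the support of $\chi_\sigma(g'/\sigma)$, we have $|g^{(j)}| \leq C_j\delta\ell^{-j}$ for all $j \geq 1$. So after inserting the further cutoff $1-\chi(g/\delta)$, each integration by parts gains a factor $(\delta\ell)^{-1}$. The resulting entries are $\mc{O}(N^{-10})$ and can be discarded.

Choose a partition of unity $(\chi_I)$ subordinate to arcs $I$ of length $\asymp\ell$ with bounded overlap, with $|\chi_I'| \leq C/\ell$. It remains to estimate $\sum_IG^I$, where
\[
G^I_{nm} := \widetilde\chi(d_{nm}/D) \int \chi_I\,\chi(g/\delta)\,\chi_\sigma(g'/\sigma)\,h_n\overline{h_m}.
\]

\medskip

\emph{Step 2. Three properties of the pieces.} We claim the following:
\begin{enumerate}[label=(\alph*)]
\item for each $(n,m)$, there are $\mc{O}(1)$ arcs $I$ with $G^I_{nm} \neq 0$;
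\item $|G^I_{nm}|^2 \leq CN^{3\eps}/\sigma$;
\item a submatrix of $G^I$ with at most $\nu$ rows and $\nu$ columns has $\mathfrak{S}^1$ norm at most $C\nu\ell$.
\end{enumerate}

For (a), we may assume that $\ell$ is small, since otherwise there are only $\mc{O}(1)$ arcs. Where $|g| \leq 2\delta$ and $|g'| \leq 2\sigma$, condition \eqref{equation:cinematic} then forces $|g''| \geq cD$. As $|g'''| \leq CD$, this set is covered by $\mc{O}(1)$ arcs on which $|g''| \geq cD/2$. On each of them, $\{|g'| \leq 2\sigma\}$ is an interval of length $\mc{O}(\ell)$.

For (b) with $\sigma=\sigma_0$, the trivial bound $C\ell$ suffices, because $\ell^2=N^{3\eps}/\sigma_0$. If $\sigma>\sigma_0$, the support of the integrand is covered by $\mc{O}(1)$ intervals on which $|g'| \geq \sigma/4$. The amplitude is bounded and has total variation $\mc{O}(1)$, so van der Corput's lemma gives the bound $C\sigma^{-1/2}$.

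For (c), fix $\theta \in I$ and put $X_n := (Np_n/D,\ \Phi_n(\theta)/\delta,\ \Phi_n'(\theta)/\sigma) \in \R^5$. The product of the three cutoffs which depend on $(n,m)$ is $\psi(X_n-X_m)$, where $\psi$ is one of two fixed functions in $C_c^\infty(\R^5)$. By Fourier inversion, the matrix $\big(\psi(X_n-X_m)h_n(\theta)\overline{h_m(\theta)}\big)$ is an integral, against $\widehat\psi \in L^1$, of rank one matrices with bounded entries. The submatrix thus has $\mathfrak{S}^1$ norm $\mc{O}(\nu)$. Integrating over $\theta \in I$ gives (c).

\medskip

\emph{Step 3. Counting tangencies.} For each $I$, fix $\theta_I \in I$. Partition $\mc{S}$ into classes $\omega$ according to the unit lattice cube of $\R^3$ which contains
\[
\big(\Phi_n(\theta_I)/\delta,\ \Phi_n'(\theta_I)/\sigma,\ \Phi_n''(\theta_I)/D\big).
\]
If $G^I_{nm} \neq 0$, Taylor's formula shows that the cubes of $n$ and $m$ are at bounded distance. So each class takes part in $\mc{O}(1)$ nonzero blocks $\omega \times \omega'$ of $G^I$.

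If $n$ and $m$ are in the same class, then $d_{nm} \leq CD$ by \eqref{equation:cinematic}, and hence $|\Phi_n-\Phi_m| \leq C\delta$ on $I$. Pick one element $n(\omega)$ in each class, and let
\[
\mc{R}_\omega := \{(\theta,y) : \theta \in I,\ |y-\Phi_{n(\omega)}(\theta)| \leq \delta\}.
\]
This set has area $\asymp\delta\ell$. On $I \times \R$, we have
\[
\sum_\omega |\omega|^{3/2}\mathbf{1}_{\mc{R}_\omega} \leq \Big(\sum_\omega |\omega|\mathbf{1}_{\mc{R}_\omega}\Big)^{3/2} \leq \Big(\sum_{n \in \mc{S}} \mathbf{1}_{|y-\Phi_n(\theta)| \leq C\delta}\Big)^{3/2}.
\]
We integrate, sum over $I$ and apply Lemma \ref{lemma:wolff}. Since $\delta^{1/2}/\ell=D^{1/2}$, we obtain
\begin{equation}
\label{equation:count}
\sum_I\sum_\omega |\omega|^{3/2} \leq C_\eps N^\eps D^{1/2}|\mc{S}|.
\end{equation}

\medskip

\emph{Step 4. Interpolation.} For dyadic $\nu \geq 1$, let $G^{(\nu)}$ be the sum, over all $I$, of the nonzero blocks $\omega \times \omega'$ of $G^I$ with $\nu \leq \max(|\omega|,|\omega'|)<2\nu$. Let $n_\nu$ be the number of these blocks. By \eqref{equation:count}, $n_\nu\nu^{3/2} \leq C_\eps N^\eps D^{1/2}|\mc{S}|$. Property (c), and properties (a) and (b), give respectively
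\[
\|G^{(\nu)}\|_{\mathfrak{S}^1} \leq Cn_\nu\nu\ell, \qquad \|G^{(\nu)}\|_{\mathfrak{S}^2}^2 \leq Cn_\nu\nu^2N^{3\eps}/\sigma.
\]
Since $\ell/\sigma=1/D$, the Cauchy--Schwarz inequality for singular values yields
\[
\|G^{(\nu)}\|_{\mathfrak{S}^{3/2}}^{3/2} \leq \|G^{(\nu)}\|_{\mathfrak{S}^1}^{1/2}\,\|G^{(\nu)}\|_{\mathfrak{S}^2} \leq CN^{3\eps/2}\,n_\nu\nu^{3/2}D^{-1/2} \leq C_\eps N^{5\eps/2}|\mc{S}|.
\]
There are $\mc{O}((\log N)^3)$ triples $(D,\sigma,\nu)$, and $\eps$ is arbitrary. The triangle inequality in $\mathfrak{S}^{3/2}$ now gives (ii).
\end{proof}

\section{Proof of main results}
\label{section:proof}

\subsection{The sixth moment}

\begin{proof}[Proof of Theorem \ref{theorem:moment}]
\emph{Step 1. Reductions.} Put $N_j := 2^j(r+1)$. We split the integers into the block $|b+n| \leq N_0$ and the blocks $N_j/2<\pm(b+n) \leq N_j$, $j \geq 1$. By summing a geometric series, it suffices to prove both estimates on each block with $N=N_j$. If $r<1$, the first block has at most five elements and is covered by \eqref{equation:hormander}. In all other cases, set
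\[
\varrho := r/N, \qquad \tau_n := (b+n)/N.
\]
Then $\tau_n$ lies in an interval $\mc{I}$, equal to $[-1,1]$ or $\pm[\tfrac12,1]$, on which $\tfrac12 \leq |i\varrho-\tau| \leq 2$.

Let $\eps_0>0$ be a small absolute constant. Finitely many coordinate disks $\{|z| \leq \eps_0\}$ cover $\Sigma$. We may thus work in one of them, and replace the $L^\infty$ norm in the term of index $n$ by the value at an arbitrary point $z_n$ of this disk.

\medskip

\emph{Step 2. The phases form a cinematic family.} For $\tau \in \mc{I}$, put $\xi := 2(i\varrho-\tau)\bar z$, so that $|z| \leq |\xi| \leq 4|z|$. Our parameter is $p=(\tau,\xi)$, in the convex set $\mc{Q} := \mc{I} \times \{|\xi| \leq 4\eps_0\}$. Define
\[
f_p := b/N + \varrho\,P_z'/P_z - \tau P_z.
\]
Since $P_z=1+2\Re(\bar ze^{i\theta})+\mc{O}(|z|^2)$, we have
\[
f_p(\theta) = b/N - \tau + \Re(\xi e^{i\theta}) + e(p,\theta),
\]
where $e$ is smooth, uniformly in $\varrho$, and vanishes to second order at $\xi=0$. Hence $\nabla_p\partial_\theta^je=\mc{O}_j(\eps_0)$ on $\mc{Q}$. The linear family $-\tau+\Re(\xi e^{i\theta})$ satisfies \eqref{equation:cinematic}, because its $2$-jet at any $\theta$ determines $(\tau,\xi)$. For $\eps_0$ small enough, $(f_p)$ therefore satisfies \eqref{equation:cinematic} with absolute constants. The points $p_n$ associated with $(\tau_n,z_n)$ satisfy \eqref{equation:separation}, as one sees from their first coordinates.

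We may also assume that $|\log P_z| \leq 1/2$ for $|z| \leq \eps_0$. Put $h_{n,q} := (\log P_{z_n})^q\,\Psi^r_{n,z_n}$. By \eqref{equation:taylor},
\begin{equation}
\label{equation:values}
u_n(z_n) = \sum_{q \geq 0} \frac{i^q}{q!}\,T_{Y^qu}(h_{n,q}).
\end{equation}
By \eqref{equation:phase}, both $h_{n,q}$ and $N^{-1}h_{n,q}'$ have the form considered in \S\ref{section:gram}, with amplitudes bounded uniformly in $q$. So the Gram matrix of $(h_{n,q})_n$ in $H_N$ is the sum of two matrices to which Proposition \ref{proposition:gram} applies.

\medskip

\emph{Step 3. Proof of (i).} Fix $q$ and let $\|u\|_{L^2}=1$. For any coefficients $(c_n)$, Lemma \ref{lemma:mass} and Proposition \ref{proposition:gram}(i) give
\[
\Big|\sum_n c_n\,T_{Y^qu}(h_{n,q})\Big|^2 \leq CN\sum_{n,m} \frac{|c_n||c_m|}{(1+|n-m|)^{1/3}} \leq CN\|c\|_{\ell^{6/5}}^2.
\]
The last step is the discrete Hardy--Littlewood--Sobolev inequality. By duality, the sequence $(T_{Y^qu}(h_{n,q}))_n$ has $\ell^6$ norm at most $CN^{1/2}$. Summing over $q$ in \eqref{equation:values} proves (i).

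\medskip

\emph{Step 4. Proof of (ii).} Let $w^1,\dots,w^d$ be an orthonormal basis of $W$. Fix $q$ and define
\[
\mc{A}_q : H_N \to \C^d, \qquad \mc{A}_qh := \big(T_{Y^qw^i}(h)\big)_{1 \leq i \leq d}.
\]
As $u \mapsto T_u$ is linear, Lemma \ref{lemma:mass} gives $\|\mc{A}_q\| \leq CN^{1/2}$. Since $\mc{A}_q$ has rank at most $d$, it follows that $\|\mc{A}_q^*\mc{A}_q\|_{\mathfrak{S}^3} \leq CNd^{1/3}$.

For a subset $\mc{S}$ of the block, let $X : \ell^2(\mc{S}) \to H_N$ send $c$ to $\sum_n c_nh_{n,q}$. By H\"older's inequality for Schatten norms and Proposition \ref{proposition:gram}(ii),
\[
\sum_{n \in \mc{S}} |\mc{A}_qh_{n,q}|^2 = \Tr(\mc{A}_q^*\mc{A}_q\,XX^*) \leq \|\mc{A}_q^*\mc{A}_q\|_{\mathfrak{S}^3}\|X^*X\|_{\mathfrak{S}^{3/2}} \leq C_\eps N^{1+\eps}d^{1/3}|\mc{S}|^{2/3}.
\]
Hence the $j$-th largest of the numbers $|\mc{A}_qh_{n,q}|^2$ is at most $C_\eps N^{1+\eps}(d/j)^{1/3}$, and
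\[
\sum_n |\mc{A}_qh_{n,q}|^6 \leq C_\eps\,d\,N^{3+3\eps}\log N.
\]
Finally, \eqref{equation:values} shows that $|u_n(z_n)| \leq \sum_q |\mc{A}_qh_{n,q}|/q!$ for every normalized $u \in W$. The triangle inequality in $\ell^6$ gives (ii).
\end{proof}

\subsection{Polynomial improvement}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
For a bundle $F$, let $\Theta(F,N)$ be the sum of $\dim W \cdot S(W)^6$ over its eigenspaces $W$ with parameter in $(0,N]$. This is a Borel function on each $\mc{J}_b$. Indeed, the $j$-th eigenvalue is continuous in $F$, and by elliptic regularity the value of $S$ on its eigenspace is upper semicontinuous.

Let $0 \leq b<1$ and $N \geq 1$, and let $F \in \mc{J}_b$ satisfy the conclusion of Lemma \ref{lemma:multiplicity}. If $(w^i)$ is an orthonormal basis of a supercritical eigenspace $W$, then $S(W_n)^2 \leq \sum_i\|w^i_n\|_{L^\infty}^2$, and so
\[
\dim W \cdot S(W_n)^6 \leq (2\gen)^3\sum_i \|w^i_n\|_{L^\infty}^6.
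\]
By \eqref{equation:hormander}, there are $\mc{O}(N^2)$ basis vectors with parameter at most $N$. Applying Theorem \ref{theorem:moment}(i) to each of them, we get
\begin{equation}
\label{equation:theta}
\sum_{|n| \leq N} \Theta(F \otimes \kappa^{\otimes n},N) \leq CN^5 \qquad \text{for almost every } F \in \mc{J}_b.
\end{equation}

For $k \geq 1$, write $kB=b+n$ with $n \in \Z$ and $0 \leq b<1$. Distinct integers $k$ give distinct pairs $(b,n)$, and $b$ takes at most $2\gen-2$ values. The map
\[
\mc{J}_B \to \mc{J}_b, \qquad L \mapsto L^{\otimes k} \otimes \kappa^{\otimes(-n)},
\]
is multiplication by $k$ on the torus followed by a translation, so it preserves the measure. Both $n$ and the parameters of the eigenvalues in $\Sp_k(E)$ are at most $\sqrt{2E}\,k$. Set
\[
M_k(L) := k^{-4}\sum_{\mu \in \Sp_k(E)} S_k(\mu)^6.
\]
Integrating \eqref{equation:theta}, with $(1+\sqrt{2E})N$ in place of $N$, gives
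\begin{equation}
\label{equation:dyadic}
\sum_{N/2<k \leq N} \int_{\mc{J}_B} M_k(L)\dd L \leq C_E\,N.
\end{equation}
Summing over dyadic $N$, we find that for almost every $L$,
\begin{equation}
\label{equation:series}
\sum_{k \geq 2} \frac{M_k(L)}{k(\log k)^2} < +\infty.
\end{equation}
Since $M_k$ increases with $E$, one set of full measure works for all $E$.

Let $\mc{K}$ be the set of $k \geq 2$ with $M_k(L) \leq (\log k)^2$. By \eqref{equation:series}, the sum of $1/k$ over its complement converges, so $\mc{K}$ has density one. Item (i) is then Chebyshev's inequality.

If $k$ is exceptional in item (ii), then $M_k(L) \geq k^{-4}\,k^{2-\delta}\,k^{3-6\delta}=k^{1-7\delta}$. By \eqref{equation:series}, the sum of $k^{-7\delta}(\log k)^{-2}$ over these $k$ converges. Hence $\mc{O}(N^{7\delta}(\log N)^2)$ of them are at most $N$.
\end{proof}

\subsection{Powers of the canonical bundle}

\begin{proof}[Proof of Theorem \ref{theorem:canonical}]
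For (i), define $M_k$ with $\|\phi^j_k\|_{L^\infty}$ in place of $S_k(\mu)$. We apply Theorem \ref{theorem:moment}(i), on the trivial bundle, to each of the $\mc{O}(N^2)$ relevant functions $\phi^j$. This gives \eqref{equation:dyadic} without the integral. The rest of the argument is unchanged.

For (ii), let $W^j \subset \mc{E}_{j\eta}$ be the span of the Laplace eigenfunctions with parameter in $(j\eta,(j+1)\eta]$. Put $r_k(E) := ((2E-1)k^2-\tfrac14)^{1/2}$. For $E \in [E_1,E_2]$, $N \leq k \leq 2N$ and $N$ large, we have $r_k(E) \asymp N$ and $\partial_Er_k(E) \asymp N$.

An eigenvalue in the window has a parameter $t$ with $|t^2-r_k(E)^2| \leq 2\eta k$, so that $|t-r_k(E)| \leq C\eta$. The range of $\Pi_{k,E,\eta}$ is therefore contained in the sum of the $\mc{O}(1)$ spaces $W^j_k$ with $|j\eta-r_k(E)| \leq C\eta$. For given $j$ and $k$, this condition holds on a set of energies of measure $\mc{O}(\eta/N)$. By Theorem \ref{theorem:moment}(ii) and \eqref{equation:hormander}, the quantity to be estimated is at most
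\[
\frac{C\eta}{N^2}\sum_{j \leq CN/\eta}\ \sum_{k \leq 2N} S(W^j_k)^6 \leq C_\eps\,\eta N^{1+\eps}\sum_{j \leq CN/\eta}\dim W^j \leq C_\eps\,\eta N^{3+\eps}. \qedhere
\]
\end{proof}

\subsection{The exponent $1/3$}

\begin{proof}[Proof of Proposition \ref{proposition:lower}]
We choose the base points so that all the curves are tangent at $\theta=0$. For $|n| \leq r$, define $y_n$ by $\sinh y_n=(b+n)/r$, and put $z_n := i\tanh(y_n/2)$. Then
\[
1/P_{z_n} = \cosh y_n-\sinh y_n\sin\theta \asymp 1.
\]
By \eqref{equation:phase}, the phase of $\Psi^r_{n,z_n}$ satisfies
\[
\varphi_n' = b-(b+n)(1-\cos\theta)P_{z_n} = \mc{O}(1+r\theta^2).
\]
So $|\varphi_n(\theta)-\varphi_n(0)| \leq 1$ for $|\theta| \leq cr^{-1/3}$. The function
\[
f := \sum_{|n| \leq r} e^{-i\varphi_n(0)}\,\Psi^r_{n,z_n}
\]
has real part at least $cr$ on this interval. Therefore $\|f\|_{L^2}^2 \geq cr^{5/3}$.

We now keep $f$ fixed and vary the coordinates. Rotating them by an angle $\vartheta$ multiplies $u_m(0)$ by $e^{im\vartheta}$, up to a phase independent of $m$. For a normalized $u \in W$, the mean of $|T_u(f)|^2$ over $\vartheta$ and over the center $x \in \Sigma$ is thus $\|f\|_{L^2}^2/\vol(\Sigma)$. Summing over an orthonormal basis $(w^i)$ of $W$, we find coordinates in which
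\[
\sum_i |T_{w^i}(f)|^2 \geq c\,r^{5/3}\dim W.
\]
The left-hand side equals $|T_u(f)|^2$ for some normalized $u \in W$. By Lemma \ref{lemma:poisson},
\[
c\,r^{5/6}(\dim W)^{1/2} \leq |T_u(f)| \leq \sum_{|n| \leq r} |u_n(z_n)| \leq \sum_{|n| \leq r} \|u_n\|_{L^\infty}.
\]
Dividing by $r$ gives the result.
\end{proof}

\end{document}
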